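\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\CYC}{\mathcal{C}yc}
\newcommand{\VCYC}{\mathcal{VC}yc}
\newcommand{\uue}{\underline{\underline{E}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\numberwithin{equation}{section}

\begin{document}

\title[Artin groups and virtually cyclic subgroups]{Artin groups, traces, and the classifying space for the family of virtually cyclic subgroups}
\author{Claude}
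\date{Autonomous unpublished manuscript}

\begin{abstract}
Von Puttkamer and Wu proved that an Artin group is virtually cyclic if its classifying space for the family of virtually cyclic subgroups has a model with finitely many orbits of vertices. We give a short, self-contained proof using only linear algebra. A trace computation shows that, in an Artin group with at least two standard generators, the elements of exponent sum one form infinitely many conjugacy classes. A virtually cyclic subgroup contains only finitely many such elements.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns finiteness properties of classifying spaces of Artin groups. Let $G$ be a discrete group and let $\mathcal F$ be a family of subgroups, so that conjugates and subgroups of members of $\mathcal F$ are again members. A model for the classifying space $E_{\mathcal F}(G)$ is a $G$-CW-complex with all stabilizers in $\mathcal F$, in which every member of $\mathcal F$ has a non-empty contractible fixed point set. The model is called finite if the number of orbits of cells is finite, and of finite type if this holds in each dimension. We write $\CYC$ and $\VCYC$ for the families of cyclic and of virtually cyclic subgroups, and $\uue G$ for $E_{\VCYC}(G)$.

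\begin{conjA}[Juan-Pineda and Leary {\cite[Conjecture 1]{JPL}}]
Only virtually cyclic groups $G$ have a finite model for $\uue G$.
\end{conjA}

The known cases include hyperbolic groups \cite{JPL}, elementary amenable groups \cite{KMN,GW}, acylindrically hyperbolic groups \cite{vPW1}, linear groups \cite{vPW2} and residually finite groups \cite{BCEL}. Usually the obstruction is already visible in the $0$-skeleton. If there are finitely many orbits of vertices, then the vertex stabilizers show that $G$ satisfies the following condition, named by Groves and Wilson \cite{GW}.

\begin{enumerate}[leftmargin=4em]
\item[(BVC)] \textit{There are finitely many virtually cyclic subgroups of $G$ such that each virtually cyclic subgroup of $G$ lies in a conjugate of one of them.}
\end{enumerate}

Our purpose is to give an elementary proof of the following theorem.

\begin{thmA}[von Puttkamer and Wu {\cite[Theorem A]{vPW3}}]
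The Artin groups with BVC are exactly the virtually cyclic ones.
\end{thmA}

As in \cite{vPW3}, we prove this also with BVC replaced by the weaker property $b\VCYC$ (Definition \ref{def:bvcyc}). Thus the family of cyclic subgroups is covered as well.

\begin{corB}
Let $A$ be an Artin group and let $\mathcal F$ be a family with $\CYC\subseteq\mathcal F\subseteq\VCYC$. If $A$ is trivial or infinite cyclic, then a point is a model for $E_{\mathcal F}(A)$. Otherwise every model has infinitely many orbits of vertices.
\end{corB}

This recovers both applications to Artin groups given in \cite{vPW3}: Conjecture A, and the answer to the question of L\"uck, Reich, Rognes and Varisco \cite[Question 4.9]{LRRV} on models of finite type for $E_{\CYC}(G)$. The results of \cite{vPW3} on conjugacy growth and on $\uue G/G$ are independent of Theorem A and are not treated here.

The original proof distinguishes cases according to the Coxeter quotient $W$ of $A$. When $W$ is not virtually cyclic, it uses the linearity of $W$ and the theorem that finitely generated linear groups with $b\VCYC$ are virtually cyclic \cite[Theorem 2.11]{vPW2}. That theorem rests on the work of Breuillard, Cornulier, Lubotzky and Meiri on conjugacy growth \cite{BCLM} and on the solvable case \cite{GW}. When $W$ is finite and irreducible of rank at least two, it uses the theorem of Calvez and Wiest that $A/Z(A)$ is acylindrically hyperbolic \cite{CW}, together with the failure of $b\VCYC$ for such groups \cite{vPW1,vPW2}. The remaining cases are settled through the abelianization. The later result on residually finite groups \cite{BCEL} is not elementary either, as it goes through the structure theory of profinite groups.

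Our proof needs none of these results. We consider the elements
\[
x_i^{k+1}x_j^{-k},\qquad k\geq 0,
\]
for two suitable standard generators $x_i,x_j$. They all have exponent sum one, and a virtually cyclic subgroup contains only finitely many elements of exponent sum one. So it is enough to see that they are pairwise non-conjugate. This is clear if $A$ is free abelian, and otherwise their traces in a representation by transvections are distinct.

Both ingredients have appeared before. The criterion involving exponent sum one is due to von Puttkamer and Wu, who state it for BVC in terms of twisted conjugacy classes \cite[Lemma 1.19]{vPW1}. The representation is Squier's generalized Burau representation \cite{Sq} at the parameters $(s,t)=(1,-1)$. This specialization is studied in \cite{Ku} and, for simply laced diagrams, in \cite{Hi}. Distinguishing conjugacy classes of braids by Burau traces is also classical. Our contribution is the observation that these ingredients, applied to the elements above, suffice for all Artin groups. We prove both of them in full, so no step of the argument depends on a reference. Numbered statements of \cite{vPW1,vPW2,vPW3} are cited from the arXiv versions.

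\section{Property \texorpdfstring{$b\VCYC$}{bVCyc} and Homomorphisms to \texorpdfstring{$\Z$}{Z}}

In this section we recall the property $b\VCYC$ from \cite{vPW2} and prove the one fact about it that we need.

\begin{defn}\label{def:bvcyc}
A group $G$ has $b\VCYC$ if there are virtually cyclic subgroups $V_1,\dots,V_r$ such that every element of $G$ is conjugate to an element of $V_1\cup\dots\cup V_r$.
\end{defn}

Applying BVC to the cyclic subgroups of $G$ shows that BVC implies $b\VCYC$.

\begin{lem}[cf.\ {\cite[Lemma 1.19]{vPW1}}]\label{lem:fibre}
Let $\ell\colon G\to\Z$ be a homomorphism. If $G$ has $b\VCYC$, then $\ell^{-1}(1)$ is a union of finitely many conjugacy classes.
\end{lem}

\begin{proof}
Let $V\leq G$ be virtually cyclic and suppose that $\ell(v)=1$ for some $v\in V$. Then $\langle v\rangle$ is infinite, so it has finite index in $V$. Each coset $u\langle v\rangle$ contains exactly one element of $\ell^{-1}(1)$, namely $uv^{1-\ell(u)}$. Hence $V\cap\ell^{-1}(1)$ is finite.

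Now let $V_1,\dots,V_r$ be as in Definition \ref{def:bvcyc}. Since $\ell$ is constant on conjugacy classes, every element of $\ell^{-1}(1)$ is conjugate to an element of the finite set $(V_1\cup\dots\cup V_r)\cap\ell^{-1}(1)$.
\end{proof}

\section{Artin groups}

In this section we construct the representation, compute the traces and deduce Theorem A and Corollary B.

\subsection{Basics about Artin groups}

Write $\langle a,b\rangle^m$ for the product $aba\cdots$ with $m$ factors. Given labels $m_{ij}\in\{2,3,\dots,\infty\}$ for $1\leq i<j\leq n$, the associated Artin group is
\[
A=\bigl\langle x_1,\dots,x_n \bigm| \langle x_i,x_j\rangle^{m_{ij}}=\langle x_j,x_i\rangle^{m_{ij}}\text{ for all } i<j \text{ with } m_{ij}<\infty\bigr\rangle .
\]
The two sides of each relation have the same length, so there is a homomorphism $\ell\colon A\to\Z$ with $\ell(x_i)=1$ for all $i$. We call it the \emph{exponent sum}.

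\subsection{A representation by transvections}

For $i<j$ put $c_{ij}=2\cos(\pi/m_{ij})$, where $\pi/\infty=0$. Note that $c_{ij}=0$ exactly when $m_{ij}=2$. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and let $\omega$ be the alternating bilinear form with $\omega(e_i,e_j)=c_{ij}$ for $i<j$. Define linear maps $N_i\colon\R^n\to\R^n$ by
\[
N_i(v)=\omega(e_i,v)\,e_i .
\]
Then $N_i^2=0$, so $I+N_i$ is invertible and $(I+N_i)^k=I+kN_i$ for all $k\in\Z$.

\begin{lem}[cf.\ {\cite[Theorem 1]{Sq}}]\label{lem:rep}
There is a homomorphism $\rho\colon A\to\GL_n(\R)$ with $\rho(x_i)=I+N_i$ for all $i$.
\end{lem}

\begin{proof}
We check the relation belonging to a pair $i<j$ with $m=m_{ij}<\infty$. Put $c=c_{ij}$. If $m=2$, then $N_iN_j=N_jN_i=0$, so $I+N_i$ and $I+N_j$ commute.

Let $m\geq3$. Then $c\neq0$, so $\omega$ is non-degenerate on the plane $P$ spanned by $e_i$ and $e_j$. Hence $\R^n=P\oplus P^\perp$, where $P^\perp$ is the orthogonal complement with respect to $\omega$. The maps $I+N_i$ and $I+N_j$ fix $P^\perp$ pointwise and preserve $P$, so it suffices to check the relation on $P$. In the basis $e_i,e_j$ they act by the first two of the matrices
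\[
S=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad
T=\begin{pmatrix}1&0\\-c&1\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
(Here $S$ and $J$ are the usual generators of a Hecke triangle group.) We have
\[
JS=TJ=\begin{pmatrix}0&-1\\1&c\end{pmatrix},\qquad
JT=SJ=\begin{pmatrix}c&-1\\1&0\end{pmatrix},
\]
so conjugation by $J$ interchanges $S$ and $T$. The matrix $SJ$ has determinant $1$ and trace $2\cos(\pi/m)$. Thus it has the distinct eigenvalues $\exp(\pm\pi\sqrt{-1}/m)$, and $(SJ)^m=-I$. Moving all factors $J$ to the right gives
\[
-I=(SJ)^m=\langle S,T\rangle^m J^m .
\]
So $\langle S,T\rangle^m=-J^{-m}$ commutes with $J$, and therefore
\[
\langle S,T\rangle^m=J\langle S,T\rangle^mJ^{-1}=\langle T,S\rangle^m. \qedhere
\]
\end{proof}

\subsection{Conjugacy classes and the \texorpdfstring{$b\VCYC$}{bVCyc} property}

\begin{prop}\label{prop:classes}
If $n\geq2$, then $A$ has infinitely many conjugacy classes of elements of exponent sum one.
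\end{prop}

\begin{proof}
If all labels equal $2$, then $A=\Z^n$, and the elements $x_1^{k+1}x_2^{-k}$ are distinct and hence pairwise non-conjugate.

Otherwise choose $i<j$ with $c_{ij}\neq0$, and put $g_k=x_i^{k+1}x_j^{-k}$ for $k\geq0$. Then $\ell(g_k)=1$. The maps $N_i$ and $N_j$ are nilpotent, so they have trace zero. The map $N_iN_j$ has image in $\R e_i$ and sends $e_i$ to $-c_{ij}^2e_i$, so it has trace $-c_{ij}^2$. With $\rho$ as in Lemma \ref{lem:rep} we obtain
\[
\tr\rho(g_k)=\tr\bigl((I+(k+1)N_i)(I-kN_j)\bigr)=n+k(k+1)\,c_{ij}^2 .
\]
This is strictly increasing in $k$, so no two of the $g_k$ are conjugate.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $A$ is virtually cyclic, then the single subgroup $A$ shows that it has BVC. If $A$ has BVC, then it has $b\VCYC$. Finally, if $A$ has $b\VCYC$, then $n\leq1$ by Lemma \ref{lem:fibre} and Proposition \ref{prop:classes}, so $A$ is trivial or infinite cyclic. All these conditions are therefore equivalent.
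\end{proof}

\begin{proof}[Proof of Corollary B]
If $A$ is cyclic, then $A\in\mathcal F$ and a point is a model. Conversely, let $X$ be a model with finitely many orbits of vertices, and let $V_1,\dots,V_r\in\mathcal F$ be the stabilizers of representatives of these orbits. For each $g\in A$ the fixed point set of $\langle g\rangle\in\mathcal F$ is a non-empty subcomplex of $X$, so it contains a vertex. Hence $g$ is conjugate into one of the virtually cyclic groups $V_1,\dots,V_r$. Thus $A$ has $b\VCYC$, and by the preceding proof it is trivial or infinite cyclic.
\end{proof}

\begin{rem}
Following \cite{vPW3}, we have assumed that there are finitely many standard generators. The proof also works for infinitely many. Order them linearly and replace $\R^n$ by the real vector space with basis $(e_i)$. The proof of Lemma \ref{lem:rep} is unchanged. Each map $\rho(g)-I$ has finite rank, so its trace is defined and depends only on the conjugacy class of $g$. For $g=g_k$ this trace is $k(k+1)c_{ij}^2$.
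\end{rem}

\begin{thebibliography}{BCLM13}

\bibitem[BCEL22]{BCEL}
Y.~Barnea, R.~Camina, M.~Ershov and M.~L.~Lewis,
\emph{On groups that can be covered by conjugates of finitely many cyclic or procyclic subgroups},
arXiv:2210.15746.

\bibitem[BCLM13]{BCLM}
E.~Breuillard, Y.~Cornulier, A.~Lubotzky and C.~Meiri,
\emph{On conjugacy growth of linear groups},
Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 261--277.

\bibitem[CW17]{CW}
M.~Calvez and B.~Wiest,
\emph{Acylindrical hyperbolicity and Artin--Tits groups of spherical type},
Geom. Dedicata \textbf{191} (2017), 199--215.

\bibitem[GW13]{GW}
J.~R.~J.~Groves and J.~S.~Wilson,
\emph{Soluble groups with a finiteness condition arising from Bredon cohomology},
Bull. Lond. Math. Soc. \textbf{45} (2013), 89--92.

\bibitem[Hir11]{Hi}
E.~Hironaka,
\emph{Mapping classes associated to mixed-sign Coxeter graphs},
arXiv:1110.1013.

\bibitem[JL06]{JPL}
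D.~Juan-Pineda and I.~J.~Leary,
\emph{On classifying spaces for the family of virtually cyclic subgroups},
in: Recent developments in algebraic topology, Contemp. Math. \textbf{407}, Amer. Math. Soc., 2006, 135--145.

\bibitem[KMN11]{KMN}
D.~H.~Kochloukova, C.~Mart\'inez-P\'erez and B.~E.~A.~Nucinkis,
\emph{Cohomological finiteness conditions in Bredon cohomology},
Bull. Lond. Math. Soc. \textbf{43} (2011), 124--136.

\bibitem[Kum25]{Ku}
P.~Kumar,
\emph{Congruence subgroups of small Artin and Coxeter groups},
arXiv:2510.23002.

\bibitem[LRRV19]{LRRV}
W.~L\"uck, H.~Reich, J.~Rognes and M.~Varisco,
\emph{Assembly maps for topological cyclic homology in group algebras},
J. Reine Angew. Math. \textbf{755} (2019), 247--277.

\bibitem[PW19a]{vPW1}
T.~von Puttkamer and X.~Wu,
\emph{On the finiteness of the classifying space for the family of virtually cyclic subgroups},
Groups Geom. Dyn. \textbf{13} (2019), 707--729; arXiv:1607.03790.

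\bibitem[PW19b]{vPW2}
T.~von Puttkamer and X.~Wu,
\emph{Linear groups, conjugacy growth, and classifying spaces for families of subgroups},
Int. Math. Res. Not. IMRN (2019), 3130--3168; arXiv:1704.05304.

\bibitem[PW20]{vPW3}
T.~von Puttkamer and X.~Wu,
\emph{Some results related to finiteness properties of groups for families of subgroups},
Algebr. Geom. Topol. \textbf{20} (2020), 2885--2904; arXiv:1807.10095.

\bibitem[Squ88]{Sq}
C.~C.~Squier,
\emph{Matrix representations of Artin groups},
Proc. Amer. Math. Soc. \textbf{103} (1988), 49--53.

\end{thebibliography}

\end{document}
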